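\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Conformal flatness and stability]{Conformal flatness and the stability of sign-changing solutions to critical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study bounded-energy, possibly sign-changing solutions of $\Delta_gu+hu=|u|^{2^*-2}u$ on a closed manifold of dimension $n\ge7$, for potentials $h$ close to $h_0$. Premoselli and V\'etois proved that they are compact when the manifold is locally conformally flat and $\varphi_0:=h_0-\frac{n-2}{4(n-1)}\Scal_g$ has no zeros. We prove a compactness theorem on arbitrary manifolds, in which $\varphi_0$ and $\nabla\varphi_0$ are compared with the Weyl tensor and its derivative. On locally conformally flat manifolds it gives a necessary and sufficient condition: $0$ must be a regular value of $\varphi_0$. On every other manifold, we show that compactness can fail with $\varphi_0$ equal to a nonzero constant of either sign. We also show that our condition has to depend on the energy, and that $2/(n-2)$ is the sharp H\"older exponent for the perturbations of the potential.
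\end{abstract}

\maketitle

\section{Introduction}

Throughout this article, $(M,g)$ is a smooth, closed Riemannian manifold of dimension $n\ge7$. We study the solutions, of arbitrary sign, of
\begin{equation}\label{Eq}
\Delta_gu+hu=|u|^{2^*-2}u\quad\text{in }M,
\end{equation}
where $\Delta_g:=-\dive_g\nabla$ and $2^*:=\frac{2n}{n-2}$. Given $h_0\in C^1(M)$, we set
$$\varphi_0:=h_0-c_n\Scal_g,\qquad c_n:=\frac{n-2}{4(n-1)},\qquad\vartheta_n:=\frac2{n-2}.$$
Let $\mathcal C$ be a space of functions and $E>0$. We say that $h_0$ is \emph{$\mathcal C$-stable at level $E$} if the following holds: whenever $h_\alpha\to h_0$ in $\mathcal C$ and $u_\alpha$ solves \eqref{Eq} with $h=h_\alpha$ and $\limsup\|u_\alpha\|_{H^1}^2\le E$, a subsequence of $(u_\alpha)$ converges in $C^2(M)$. We say that $h_0$ is \emph{$\mathcal C$-stable} if this holds at every level.

\smallskip
For positive solutions, Druet \cite{Dr} obtained stability on every manifold when $\varphi_0$ has no zeros; see also the book by Hebey \cite{He}. Robert and V\'etois \cite{RV2} showed that positive solutions blowing up with one bubble can be produced at the common zeros of $\varphi_0$ and $\nabla\varphi_0$, and only there. For sign-changing solutions, V\'etois \cite{V} treated locally conformally flat manifolds with $\varphi_0<0$. Using the pointwise estimates of Premoselli \cite{P}, Premoselli and V\'etois \cite[Theorem~1.1]{PV} then proved that
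\begin{equation}\label{PVth}
\text{if $(M,g)$ is locally conformally flat and $\varphi_0$ has no zeros, then $h_0$ is $C^1$-stable.}
\end{equation}
They left open what should replace \eqref{PVth} on other manifolds. The closest later work is by Premoselli and Robert \cite{PR}. For a coercive operator and a sequence consisting of a \emph{single} bubble, they found a necessary condition for blow-up in which the Weyl tensor is paired with the profile of the bubble. They showed that this pairing can be nonzero, and considered it unlikely that a global condition on $h_0$ alone could enforce stability. Related results are those of Deng, Musso and Wei \cite{DMW}, who used sign-changing profiles in a slightly subcritical problem, and of Cheikh-Ali and Premoselli \cite{CP} on low-energy solutions in domains. To our knowledge, no stability theorem for arbitrary bubble configurations was available without conformal flatness, and it was not known whether \eqref{PVth} actually fails without it.

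\subsection{A stability result on arbitrary manifolds}

Our main result is the following.

\begin{theorem}\label{Th1}
There is a constant $C_n$, depending only on $n\ge7$, with the following property. Let $h_0\in C^1(M)$ and $E>0$. Assume that at each point of $M$, at least one of the inequalities
\begin{equation}\label{Th1Eq}
|\varphi_0|>C_nE^3|\Weyl_g|,\qquad|\nabla\varphi_0|>C_nE^3|\nabla\Weyl_g|
\end{equation}
holds. Then $h_0$ is $C^1$-stable at level $E$. If the first inequality holds at all points, then $h_0$ is $C^{0,\vartheta_n}$-stable at level $E$.
\end{theorem}

No assumption is made on the number or the profiles of the bubbles, on the weak limit, or on the spectrum of $\Delta_g+h_0$. When $\Weyl_g\equiv0$, the energy disappears from \eqref{Th1Eq}, and we recover \eqref{PVth} under weaker hypotheses. The next theorem shows that the resulting condition is optimal and that conformal flatness cannot be dropped from \eqref{PVth} on any manifold.

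\begin{theorem}\label{Th2}
Let $(M,g)$ be a closed manifold of dimension $n\ge7$.
\begin{enumerate}
\item[(i)] If $(M,g)$ is locally conformally flat, then $h_0\in C^1(M)$ is $C^1$-stable if and only if $\varphi_0$ and $\nabla\varphi_0$ have no common zero.
\item[(ii)] If $(M,g)$ is not locally conformally flat, then there are constants $t_-<0<t_+$ such that neither $c_n\Scal_g+t_-$ nor $c_n\Scal_g+t_+$ is $C^\infty$-stable.
\end{enumerate}
In particular, all potentials for which $\varphi_0$ has no zeros are $C^1$-stable if and only if $(M,g)$ is locally conformally flat.
\end{theorem}

\subsection{Counterexamples: the energy and the H\"older exponent}

The first inequality in \eqref{Th1Eq} must involve the energy, even for a fixed metric close to the round metric $g_0$ of $\Sph^n$. Write $\Sph^n\subset\mathbb C\times\mathbb C\times\R^{n-3}$, and let $K_1,K_2$ be the vector fields generating the rotations of the two complex coordinates $z_1,z_2$. For $0<\eta\le1$, we define a metric $g_\eta$ by
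$$|du|^2_{g_\eta}:=|du|^2_{g_0}-2\eta\,(K_1u)(K_2u).$$

\begin{theorem}\label{Th3}
Let $n\ge7$ and $0<\eta\le1$. For each integer $k\ge1$, there is a constant potential $t_k\ge\eta k$ on $(\Sph^n,g_\eta)$ which is not $C^\infty$-stable at level $C_n'k$, where $C'_n$ depends only on $n$.
\end{theorem}

Thus $E^3$ cannot be replaced by $o(E)$ in the first inequality of \eqref{Th1Eq}. We do not determine the optimal growth between $E$ and $E^3$. Nor do we know whether arbitrarily large unstable constants exist on every manifold that is not locally conformally flat. The exponent $\vartheta_n$, on the other hand, is sharp in every situation.

\begin{theorem}\label{Th4}
On a closed manifold of dimension $n\ge7$, no potential $h_0\in C^1(M)$ is $C^{0,\vartheta}$-stable for $0<\vartheta<\vartheta_n$.
\end{theorem}

\subsection{Organization of the article}

Section~\ref{Sec2} states the finer results from which Theorems~\ref{Th1} and~\ref{Th2} follow. Theorem~\ref{Th1} is proved in Section~\ref{Sec3}, Theorems~\ref{Th2} and~\ref{Th4} in Section~\ref{Sec4}, and Theorem~\ref{Th3} in Section~\ref{Sec5}.

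\section{Additional results}\label{Sec2}

We write $p:=2^*-1\in(1,2)$ and $f(s):=|s|^{p-1}s$. The Euclidean metric is $\delta_0$, its Laplacian is $\Delta$, and $B_r:=B(0,r)$. We fix a smooth radial cutoff $0\le\chi\le1$ on $\R^n$, equal to $1$ on $B_1$ and supported in $B_2$. Repeated indices are summed, and curvature tensors are normalized so that sectional curvatures are the components $R_{1212}$.

Let $\Sigma$ be the set of nonzero solutions $V\in D^{1,2}(\R^n)$ of $\Delta V=f(V)$, and let $E(V):=\|\nabla V\|_2^2$. The elements of constant sign are, up to sign, the translates and dilates of
$$U(x):=\Big(\frac{\sqrt{n(n-2)}}{1+|x|^2}\Big)^{\frac{n-2}2},$$
and $E(V)\ge E(U)$ on $\Sigma$. Let $K_V$ be the kernel of $\Delta-f'(V)$ in $D^{1,2}(\R^n)$. Under stereographic projection, $V$ and the elements of $K_V$ correspond to $C^2$ functions on $\Sph^n$ (see \cite{DKM,P}). Each of these functions $\phi$ therefore satisfies
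\begin{equation}\label{Decay}
|\partial^l\phi(x)|\le C(1+|x|)^{2-n-l},\qquad l=0,1,2.
\end{equation}
For an algebraic Weyl tensor $W$ on $\R^n$ and $V\in\Sigma$, we set
$$\rho(W,V):=-\frac{\int_{\R^n}W_{iajb}\,x^ax^b\,\partial_iV\partial_jV\,dx}{3\int_{\R^n}V^2\,dx}.$$
Up to normalization, this is the quantity $\Weyl_g\otimes B$ introduced in \cite{PR}. It vanishes for $V=U$. It is invariant under dilations of $V$ and, by \eqref{Gauge0} below, under translations.

\subsection{Necessary conditions for blow-up}

\begin{theorem}\label{Th5}
Let $h_0\in C^1(M)$ and $h_\alpha\to h_0$ in $C^{0,\vartheta_n}(M)$. Let $u_\alpha$ solve \eqref{Eq} with $h=h_\alpha$, and assume that $\limsup\|u_\alpha\|^2_{H^1}\le E$ and $\|u_\alpha\|_\infty\to\infty$. Then there are $\xi_0\in M$ and finitely many $V_i\in\Sigma$, with $\sum E(V_i)\le E$, such that, in an orthonormal frame at $\xi_0$,
\begin{equation}\label{Th5Eq1}
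\varphi_0(\xi_0)=\sum_it_i\,\rho(\Weyl_g(\xi_0),V_i),\qquad\text{where }t_i:=\frac{\|V_i\|_2^2}{\sum_j\|V_j\|_2^2}.
\end{equation}
If $h_\alpha\to h_0$ in $C^1(M)$, we can require in addition that
\begin{equation}\label{Th5Eq2}
\nabla_l\varphi_0(\xi_0)=\sum_it_i\,\rho(\nabla_l\Weyl_g(\xi_0),V_i),\qquad l=1,\dots,n.
\end{equation}
\end{theorem}

For a single bubble, a coercive operator and $C^1$ convergence, \eqref{Th5Eq1} is due to Premoselli and Robert \cite[Theorem~1.1]{PR}. When $E$ is smaller than the infimum of the energies of the sign-changing elements of $\Sigma$, the right-hand sides vanish on every manifold. In general they are controlled as follows.

\begin{proposition}\label{Pr1}
We have $|\rho(W,V)|\le C_nE(V)^3|W|$ for all Weyl tensors $W$ and all $V\in\Sigma$.
\end{proposition}

\subsection{Sufficient conditions for blow-up}

The conformal group of $\Sph^n$ acts by isometries on $D^{1,2}(\R^n)$ and preserves $\Sigma$. Following Duyckaerts, Kenig and Merle \cite{DKM}, we call $V\in\Sigma$ \emph{nondegenerate} if $K_V$ is the tangent space to the orbit of $V$. The function $U$ is nondegenerate \cite{BE}.

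For $A\in O(n+1)$, let $\gamma_A$ be the action of $A$ followed by the dilation for which $V_A:=\gamma_AV$ satisfies $\|V_A\|_2=1$. By the Iwasawa decomposition, every conformal image of $V$ is obtained from some $V_A$ by a dilation and a translation. We define continuous functions on $M$, independent of the choice of frames, by
$$\rho_V^+(\xi):=\max_{A\in O(n+1)}\rho(\Weyl_g(\xi),V_A),\qquad\rho_V^-(\xi):=\min_{A\in O(n+1)}\rho(\Weyl_g(\xi),V_A).$$

\begin{theorem}\label{Th6}
Let $V\in\Sigma$ be nondegenerate and $h_0\in C^1(M)$. Assume that $\xi_0$ is a zero and a local maximum point of $\rho_V^+-\varphi_0$, or a zero and a local minimum point of $\rho_V^--\varphi_0$. Then there are potentials $h_\alpha$ with $h_\alpha-h_0\to0$ in $C^\infty(M)$, and solutions $u_\alpha$ of \eqref{Eq} with $h=h_\alpha$, which blow up at $\xi_0$ as a single bubble modeled on a conformal image of $V$. In particular, $u_\alpha\rightharpoonup0$ and $\|u_\alpha\|_{H^1}^2\to E(V)$.
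\end{theorem}

This is complemented by the fact that every sign-changing profile detects every Weyl tensor.

\begin{proposition}\label{Pr2}
If $V\in\Sigma$ changes sign and $\Weyl_g(\xi)\ne0$, then $\rho_V^-(\xi)<0<\rho_V^+(\xi)$.
\end{proposition}

\section{Proof of Theorem~\ref{Th1}}\label{Sec3}

As in \cite{PV}, we apply a Pohozaev identity to the whole cluster surrounding the widest bubble. If the cluster has diameter $r$ and the bubble has width $\mu$, the curvature produces errors of size $r^2$, whereas the relevant terms have size $\mu^2$. Lemma~\ref{Lem2} removes these errors by adapting the vector field to all the bubbles at once.

\smallskip
For $V\in\Sigma$, the tensor
$$T(V):=dV\otimes dV-\Big(\frac12|\nabla V|^2-\frac1{2^*}|V|^{2^*}\Big)\delta_0$$
is divergence-free, with trace $\frac{n-2}4\Delta(V^2)$. Write $(\partial^sY)_{ij}:=\frac12(\partial_iY_j+\partial_jY_i)$. By \eqref{Decay},
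\begin{equation}\label{Gauge0}
\int_{\R^n}T(V)\cdot\partial^sY=0
\end{equation}
if $Y$ is a compactly supported smooth field or a polynomial field of degree at most $3$. This covers all symmetric tensors with affine coefficients, since
\begin{equation}\label{Affine}
A_{ij}+A_{ijl}x^l=(\partial^sQ)_{ij}\quad\text{for}\quad Q_j:=A_{ij}x^i+\tfrac12(A_{jab}+A_{jba}-A_{abj})x^ax^b.
\end{equation}

For an algebraic curvature tensor $R$, let $k^R_{ij}:=R_{iajb}x^ax^b$. In normal coordinates \cite{LP},
$$g=\delta_0-\tfrac13k^R+g^{(3)}+O(|x|^4),\qquad g^{(3)}_{ij}:=-\tfrac16\nabla_cR_{iajb}\,x^ax^bx^c,$$
where $R$ is the Riemann tensor at the origin.

\begin{lemma}\label{Lem1}
Let $V\in\Sigma$. If $R$ is an algebraic curvature tensor with Weyl part $W$ and scalar curvature $s$, then
\begin{equation}\label{Lem1Eq1}
-\frac13\int T(V)\cdot k^R=\big(c_ns+\rho(W,V)\big)\int V^2.
\end{equation}
Moreover, $\int T(V)\cdot\partial_lg^{(3)}=-\frac13\int T(V)\cdot k^{\nabla_lR}$.
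\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
Let $P$ be the Schouten tensor of $R$, so that $\tr P=\frac s{2(n-1)}$. Then
$$k^R-k^W=|x|^2P+P(x,x)\delta_0-Px\otimes x-x\otimes Px=\partial^s\big(|x|^2Px-2P(x,x)x\big)+3P(x,x)\delta_0.$$
By \eqref{Gauge0} and the formula for the trace, the integral of $T(V)$ against this tensor is $\frac{3(n-2)}4\int V^2\Delta(P(x,x))=-3c_ns\int V^2$. Since $k^W$ is trace-free, \eqref{Lem1Eq1} follows.

Now set
$$\mathsf A:=\int T(V)_{ij}\nabla_aR_{iljb}x^ax^b,\quad\mathsf B:=\int T(V)_{ij}\nabla_iR_{aljb}x^ax^b,\quad\mathsf C:=\int T(V)\cdot k^{\nabla_lR}.$$
The second Bianchi identity gives $\mathsf A=\mathsf B+\mathsf C$, and \eqref{Gauge0} with $Y_j=\nabla_cR_{aljb}x^ax^bx^c$ gives $\mathsf A+\mathsf B=0$. Hence $\int T(V)\cdot\partial_lg^{(3)}=-\frac16(\mathsf C+2\mathsf A)=-\frac13\mathsf C$.
\end{proof}

\begin{lemma}\label{Lem2}
Let $S\subset\overline B_\ell$ be a set of $N$ points containing $0$, and let $d:=\dist(\cdot,S)$. Let $k$ be a $C^2$ symmetric tensor on $B_{\ell'}$, $2\ell\le\ell'\le\infty$, with $k(0)=0$, $\partial k(0)=0$ and $|\partial^2k|\le\kappa$. Then there is a smooth field $Y$, supported in $B_{2\ell}$ and vanishing at $0$, such that
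$$|k-\partial^sY|\le CN^3\kappa\,d^2\ \text{ in }B_{\ell'},\qquad|\partial^lY|\le CN^3\kappa\,\ell^{3-l}\ \text{ for }l=0,1,2,$$
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem2}]
For $j\in\mathbb Z$, let $D_j:=\{d<2^j\}$. Its components have diameter at most $2^{j+1}N$. Choose $\eta_j\in C_c^\infty(D_j)$, equal to $1$ on $D_{j-1}$, with $|\partial^l\eta_j|\le C2^{-jl}$ for $l\le2$. Let $j_0$ be the least integer with $2^{j_0}>\ell$. Then $D_{j_0}$ is connected and $D_{j_0-1}\subset B_{2\ell}$.

For a component $\Omega$ of $D_j$ with $j<j_0$, let $\Omega'$ be the component of $D_{j+1}$ containing it. By downward induction, choose points $a_\Omega\in S\cap\Omega$, with $a_{D_{j_0}}=0$ and with $a_\Omega=a_{\Omega'}$ whenever $a_{\Omega'}\in\Omega$. Let $L_\Omega$ be the first-order Taylor polynomial of $k$ at $a_\Omega$; thus $L_{D_{j_0}}=0$. Formula \eqref{Affine}, centered at $a_\Omega$, gives a quadratic field $Q_\Omega$ with
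$$\partial^sQ_\Omega=L_\Omega-L_{\Omega'},\qquad|\partial^lQ_\Omega|\le C\kappa(2^jN)^{3-l}\ \text{ in }\Omega\ \text{ for }l\le2.$$
It vanishes if $a_\Omega=a_{\Omega'}$, in particular if $0\in\Omega$ or if $j$ is very negative. We define
$$Y:=\sum_{j<j_0}\ \sum_{\Omega\text{ component of }D_j}\mathbf 1_\Omega\,\eta_jQ_\Omega.$$
The bounds on $\partial^lY$ follow from $|\partial^l(\eta_jQ_\Omega)|\le C\kappa N^32^{(3-l)j}$.

Suppose that $2^{j-1}\le d(x)<2^j$ with $j<j_0$, and let $\Omega$ be the component of $D_j$ containing $x$. Near $x$, we have $\eta_i=1$ for $i>j$ and $\eta_i=0$ for $i<j$. The sum telescopes and gives $\partial^sY=L_{\Omega'}+\partial^s(\eta_jQ_\Omega)$ at $x$. Hence $|k-\partial^sY|(x)\le C\kappa N^34^j$, as required. If $d(x)\ge2^{j_0-1}$, then $Y=0$ near $x$ and $|x|\le3d(x)$, so the estimate holds there too.
\end{proof}

We will use the standard $\eps$-regularity estimate given by Moser's iteration. There are $\eps_0\in(0,E(U))$ and $C$ such that every continuous weak subsolution $v\ge0$ of $\Delta v\le v^p$ satisfies
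\begin{equation}\label{EpsReg}
\int_{B(x,r)}v^{2^*}\le\eps_0\quad\Longrightarrow\quad r^2v(x)^{p-1}\le C.
\end{equation}
The same holds for small balls in a fixed closed manifold.

\begin{proof}[Proof of Proposition~\ref{Pr1}]
Let $r(x)$ be the largest radius with $\int_{B(x,r(x))}|V|^{2^*}=\eps_0$. The function $r$ is positive and $1$-Lipschitz, and it tends to infinity at infinity. Choose $x_1,x_2,\dots$ successively, so that $x_j$ minimizes $r$ among the points $x$ for which $B(x,r(x))$ is disjoint from the balls $B(x_i,r(x_i))$, $i<j$. This process stops after at most $E(V)/\eps_0$ steps. Every $x$ then lies within $2r(x)$ of some $x_j$.

Let $S$ consist of the origin and the $x_j$, and let $d:=\dist(\cdot,S)$. Then $\#S\le CE(V)$, and \eqref{EpsReg} gives $d^2|V|^{p-1}\le C$. Testing the equation with $d^2V$, we get
$$\int d^2|\nabla V|^2\le\int d^2|V|^{2^*}+2\int d\,|V||\nabla V|,\qquad\int d^2|V|^{2^*}\le C\int V^2.$$
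Therefore $\int d^2|T(V)|\le C\int V^2$, with $C$ depending only on $n$. Let $Y$ be given by Lemma~\ref{Lem2} for $k=k^W$. By \eqref{Gauge0},
$$3|\rho(W,V)|\int V^2=\Big|\int T(V)\cdot(k^W-\partial^sY)\Big|\le CE(V)^3|W|\int V^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th5}]
We drop the index $\alpha$ and pass to subsequences freely. By Struwe's decomposition \cite{Str} and Premoselli's estimates \cite[Theorem~1.1]{P}, there are finitely many sequences $\xi_i\in M$ and $\mu_i\to0$, and profiles $V_i\in\Sigma$ with $\sum E(V_i)\le E$, with the following properties. The functions $\mu_i^{(n-2)/2}u(\exp_{\xi_i}(\mu_i\,\cdot))$ converge weakly to $V_i$ in $H^1_{\rm loc}$. If $i\ne j$ and $\mu_i,\mu_j$ are comparable, then $d_g(\xi_i,\xi_j)/\mu_i\to\infty$. Finally,
\begin{equation}\label{C0}
|u|\le C\mathcal B,\qquad\mathcal B:=1+\sum_i\mu_i^{\frac{n-2}2}\big(\mu_i+d_g(\cdot,\xi_i)\big)^{2-n}.
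\end{equation}
Let $\theta:=\min_i(\mu_i+d_g(\cdot,\xi_i))$. Since $\mathcal B^{p-1}\le C\theta^{-2}$, local elliptic estimates give $\theta|\nabla u|\le C\mathcal B$. The tensor
$$T:=du\otimes du-\Big(\frac12|\nabla u|_g^2-\frac1{2^*}|u|^{2^*}\Big)g$$
therefore satisfies $\theta^2|T|\le C\mathcal B^2$, and it is bounded in $L^1$. The equation gives $\dive_gT=hu\,du$. Hence, for every smooth vector field $X$,
\begin{equation}\label{Poh}
\int_M\langle T,\nabla^sX\rangle\,dv_g=-\int_Mhu\,Xu\,dv_g,\qquad\nabla^sX:=\tfrac12\mathcal L_Xg.
\end{equation}
We may assume that $\mu:=\mu_1$ is the largest of the $\mu_i$ and that $\xi_1\to\xi_0$. We use normal coordinates at $\xi_1$, in frames which converge to a frame at $\xi_0$.

\smallskip\noindent\emph{Step 1: choice of a radius.}
Let $\omega:=\mu+\sup\{|h(x)-h(y)|:d_g(x,y)\le4\mu\}$, so that $\omega=o(\mu^{\vartheta_n})$. We choose $r$ such that
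\begin{equation}\label{Radius}
r=O(\sqrt\mu),\qquad(\mu/r)^{n-2}=o(\mu^2),\qquad r\omega=o(\mu),
\end{equation}
and such that each index $i$ satisfies either $d_g(\xi_i,\xi_1)\le r/4$ or $d_g(\xi_i,\xi_1)/r\to\infty$.

If $h\to h_0$ in $C^1$, we take for $r$ a large fixed multiple of $\sqrt\mu$; this works because $n\ge7$. Otherwise, let $r_-:=\mu^{1-\vartheta_n}$ and $r_+:=\min(\sqrt\mu,\mu/\omega)$, so that $r_-/r_+\to0$. We take $r:=r_-^{1-\gamma}r_+^\gamma$, where $\gamma\in(0,1)$ differs from the finitely many limits of $\ln(d_g(\xi_i,\xi_1)/r_-)/\ln(r_+/r_-)$.

Let $I$ be the set of indices of the first kind, and let $x_i$ be the coordinates of $\xi_i$ for $i\in I$. Set $S:=\{x_i:i\in I\}$, $d:=\dist(\cdot,S)$ and $\chi_r:=\chi(\cdot/r)$. Then $d^2|T|\le C\mathcal B^2$ in $B_{2r}$. In $B_{2r}\setminus B_r$ we have $|u|+r|\nabla u|\le C\mu^{(n-2)/2}r^{2-n}$, whence
\begin{equation}\label{Annulus}
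\int_{B_{2r}\setminus B_r}\big(|T|+r^{-2}u^2\big)=O\big((\mu/r)^{n-2}\big)=o(\mu^2).
\end{equation}

\smallskip\noindent\emph{Step 2: the widest bubbles.}
Let $I_0\ni1$ be the set of $i\in I$ such that $\mu_i/\mu$ has a positive limit. For $i\in I_0$, by \eqref{C0}, the functions $\mu^{(n-2)/2}u(x_i+\mu y)$ converge in $C^1_{\rm loc}$ outside a finite set $F_i$. The limit is a rotated and dilated copy of $V_i$, which we again call $V_i$. For large $L$, let $\mathcal O_L$ be the union over $i\in I_0$ of the sets
$$\{x_i+\mu y:\ |y|<L,\ \dist(y,F_i)>1/L\},$$
which are eventually disjoint. We have
\begin{equation}\label{Tail}
\lim_{L\to\infty}\limsup_{\alpha\to\infty}\ \mu^{-2}\int_{B_{2r}\setminus\mathcal O_L}\mathcal B^2=0.
\end{equation}
Indeed, the constant term of $\mathcal B$ contributes $O(r^n)$, the indices outside $I$ contribute $O(\mu^{n-2}r^{4-n})$, and those in $I\setminus I_0$ contribute $O(\mu_i^2)$. All of these are $o(\mu^2)$. For the indices in $I_0$, we use the integrability of $(1+|y|)^{4-2n}$. Setting $\mathfrak m:=\sum_{i\in I_0}\|V_i\|_2^2$, we deduce that
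\begin{equation}\label{Mass}
\int_{B_{2r}}u^2=(\mathfrak m+o(1))\mu^2,\qquad\int_{B_{2r}}d^2|T|=O(\mu^2),\qquad\int_{B_{2r}}|u||\nabla u|=O(\mu).
\end{equation}

\smallskip\noindent\emph{Step 3: the curvature terms.}
Let $k^0$ be a fixed symmetric tensor whose coefficients are homogeneous quadratic polynomials. Let $k=k_\alpha$ be smooth symmetric tensors with $k(0)=0$, $\partial k(0)=0$ and $\partial^2(k-k^0)=o(1)$ uniformly in $B_{2r}$. We claim that
\begin{equation}\label{Claim}
\int\chi_r\langle T,k\rangle\,dv_g=\mu^2\sum_{i\in I_0}\int_{\R^n}T(V_i)\cdot k^0+o(\mu^2).
\end{equation}
Lemma~\ref{Lem2}, applied to $k^0$ on $\R^n$ with $\ell=r/4$, gives a field $Y^0$ such that $\tilde k:=k^0-\partial^sY^0=O(d^2)$. Viewing fields as $1$-forms, we have $\nabla^sY=\partial^sY-\Gamma Y$, where the Christoffel symbols $\Gamma$ are smooth and vanish at $0$. The tensor $k^1:=k-k^0+\Gamma Y^0$ vanishes at $0$ together with its first derivatives, and $\partial^2k^1=o(1)$. A second application of the lemma gives $Y^1=o(r^3)$ with $k^1-\partial^sY^1=o(d^2)$. The field $Y:=Y^0+Y^1$ is supported in $B_{r/2}$, and
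$$k-\nabla^sY=\tilde k+(k^1-\partial^sY^1)+\Gamma Y^1=\tilde k+o(d^2)+o(r^4).$$
By \eqref{Poh} and \eqref{Mass}, $\int\langle T,\nabla^sY\rangle\,dv_g=O(\mu r^3)=o(\mu^2)$. Since $r^4=O(\mu^2)$, we may thus replace $k$ by $\tilde k$ in the left-hand side of \eqref{Claim}.

The tensors $\hat k_i(y):=\mu^{-2}\tilde k(x_i+\mu y)$ are bounded by $C|y|^2$. By \eqref{Tail} and the convergence on $\mathcal O_L$,
$$\mu^{-2}\int\chi_r\langle T,\tilde k\rangle\,dv_g=\sum_{i\in I_0}\int_{\R^n}T(V_i)\cdot\hat k_i+o(1).$$
Finally, $\hat k_i-k^0$ is the sum of an affine tensor and of $\partial^s$ of a compactly supported field. So \eqref{Claim} follows from \eqref{Gauge0}.

\smallskip\noindent\emph{Step 4: proof of \eqref{Th5Eq1}.}
Let $X:=x^j\partial_j$. Then $\nabla^sX=g+k$ with $k=\frac12x^l\partial_lg$, and Step~3 applies with $k^0=-\frac13k^R$, where $R$ is the Riemann tensor at $\xi_0$. We use \eqref{Poh} with the field $\chi_rX$. Since $\tr_gT=\frac{n-2}2hu^2+\frac{n-2}4\Delta_g(u^2)$, it follows from \eqref{Annulus}, \eqref{Mass}, \eqref{Claim} and \eqref{Lem1Eq1} that the left-hand side is
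$$\mu^2\Big(\frac{n-2}2h_0(\xi_0)\,\mathfrak m+\sum_{i\in I_0}\big(c_n\Scal_g(\xi_0)+\rho(\Weyl_g(\xi_0),V_i)\big)\|V_i\|_2^2+o(1)\Big).$$
Let $\bar h$ be the mollification of $h$ at scale $\mu$, so that $|h-\bar h|+\mu|\nabla\bar h|\le C\omega$. By \eqref{Radius}, \eqref{Annulus} and \eqref{Mass}, the right-hand side is
$$\frac12\int u^2\dive_g(\chi_r\bar hX)\,dv_g+O(\omega r\mu)=\Big(\frac n2h_0(\xi_0)\,\mathfrak m+o(1)\Big)\mu^2.$$
This proves \eqref{Th5Eq1}, with the profiles $(V_i)_{i\in I_0}$.

\smallskip\noindent\emph{Step 5: proof of \eqref{Th5Eq2}.}
Now $h\to h_0$ in $C^1$ and $r$ is a multiple of $\sqrt\mu$. By \eqref{Affine}, there is a homogeneous quadratic $1$-form $Q$ such that $\partial^sQ$ is the linear part of $\frac12\partial_lg$. Let $X:=\partial_l-Q^\sharp$. Then Step~3 applies to $k:=\nabla^sX$, with $k^0=\frac12\partial_lg^{(3)}$ computed at $\xi_0$. In $B_{2r}$ we have $\dive_gX=O(r^2)$, and $u$ is bounded in $B_{2r}\setminus B_r$. So \eqref{Poh} gives
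\begin{equation}\label{Transl}
\begin{aligned}
\int\chi_r\langle T,k\rangle\,dv_g+\int T(\nabla\chi_r,X)\,dv_g&=\frac12\int u^2\dive_g(\chi_rhX)\,dv_g\\
&=\Big(\frac12\nabla_lh_0(\xi_0)\,\mathfrak m+o(1)\Big)\mu^2.
\end{aligned}
\end{equation}
By \eqref{C0} and the choice of $r$, the functions $u(ry)$ converge in $C^1_{\rm loc}(\{|y|>1/2\})$ to a bounded harmonic function $H$. Thus $\nabla H=O(|y|^{1-n})$ at infinity. The tensor $dH\otimes dH-\frac12|\nabla H|^2\delta_0$ is divergence-free, so its flux through the spheres centered at $0$ does not depend on the radius, and by the decay it is zero. It follows that
$$\int T(\nabla\chi_r,X)\,dv_g=o(r^{n-3})=o(\mu^2),$$
where we used $n\ge7$ again. By \eqref{Claim} and Lemma~\ref{Lem1}, the first integral in \eqref{Transl} equals
$$\frac{\mu^2}2\sum_{i\in I_0}\big(c_n\nabla_l\Scal_g(\xi_0)+\rho(\nabla_l\Weyl_g(\xi_0),V_i)\big)\|V_i\|_2^2+o(\mu^2).$$
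This proves \eqref{Th5Eq2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
By elliptic regularity, a sequence of solutions without a $C^2$-convergent subsequence satisfies $\|u_\alpha\|_\infty\to\infty$. Theorem~\ref{Th5} and Proposition~\ref{Pr1} then give a point at which the first inequality of \eqref{Th1Eq} fails. If $h_\alpha\to h_0$ in $C^1$, both inequalities fail at that point.
\end{proof}

\section{Proofs of Theorems~\ref{Th2} and~\ref{Th4}}\label{Sec4}

\begin{proof}[Proof of Proposition~\ref{Pr2}]
Let $W:=\Weyl_g(\xi)$. The Weyl tensors form a nontrivial irreducible representation of $O(n)$ \cite[Chapter~1.G]{Be}. So, for each $V'\in\Sigma$, the mean of $\rho(W,\cdot)$ over the rotations of $V'$ is zero. It therefore suffices to show that $\rho(W,\cdot)$ does not vanish identically on the orbit of $V$. Suppose that it does. By irreducibility, the same is then true for every Weyl tensor $W$.

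We apply this to the Kelvin transforms $|y|^{2-n}V(q+y/|y|^2)$, $q\in\R^n$. Only angular derivatives enter the numerator of $\rho$, so the change of variable $z=y/|y|^2$ gives
$$\int_{\R^n}\frac{k^W_{ij}(z)}{|z|^4}\,(\partial_iV\partial_jV)(q+z)\,dz=0\qquad\forall q\in\R^n.$$
Each $k^W_{ij}$ is a harmonic quadratic polynomial. Hence the Fourier transform of $k^W(z)|z|^{-4}$ is a nonzero multiple of $k^W(\zeta)|\zeta|^{-n}$ \cite[Chapter~III, Theorem~5]{Ste}. Since $k^W$ is trace-free, the Fourier transform $\widehat T$ of $T(V)$ satisfies $k^W(\zeta)\cdot\widehat T(\zeta)=0$ for all $\zeta\ne0$ and all $W$.

As $W$ varies, $k^W(\zeta)$ ranges over all trace-free symmetric tensors on $\zeta^\perp$. Indeed, let $\zeta=e_1$ and $\lambda_2+\dots+\lambda_n=0$. The diagonal curvature tensor with sectional curvatures $\lambda_j$ on $e_1\wedge e_j$ and $-(\lambda_i+\lambda_j)/(n-3)$ on $e_i\wedge e_j$, $2\le i<j$, is a Weyl tensor. Thus $\widehat T(\zeta)$ is a multiple of the identity on $\zeta^\perp$. Moreover, $\widehat T(\zeta)\zeta=0$ and $\tr T(V)=\frac{n-2}4\Delta(V^2)$. We conclude that
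$$T(V)=c_n\big(\Delta(V^2)\,\delta_0+\partial^2(V^2)\big).$$
At a zero of $V$, evaluating both sides on $(\nabla V,\nabla V)$ gives $\frac12|\nabla V|^4=0$. But $V$ changes sign, so some ball contained in $\{V>0\}$ has a zero of $V$ on its boundary, and there $\nabla V\ne0$ by Hopf's lemma. This is a contradiction.
\end{proof}

We next set up a Lyapunov--Schmidt reduction of the usual kind (compare \cite{RV1} and \cite[Proposition~3.1]{P}). Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and scalar product of $H^1(M)$, and let
$$J_h(u):=\int_M\Big(\frac12|\nabla u|_g^2+\frac12hu^2-\frac1{2^*}|u|^{2^*}\Big)dv_g.$$
Fix a small $r_0>0$. In normal coordinates $x$ at $\xi$, associated with a given frame, set
$$[\phi]_{\mu,\xi}:=\chi(x/r_0)\,\mu^{-\frac{n-2}2}\phi(x/\mu).$$
Let $V\in\Sigma$, $Z\in K_V$, and let $h$ be bounded. By \eqref{Decay}, the functions $[V]$ and $[Z]$ satisfy \eqref{Eq} and its linearization at $[V]$, respectively, up to errors bounded by $C\mu^{(n-2)/2}(\mu+d_g(\cdot,\xi))^{2-n}$. Since $n\ge7$, the $L^{2n/(n+2)}$ norm of this function is $O(\mu^2)$. Thus
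\begin{equation}\label{Error}
\|J_h'([V])\|+\|J_h''([V])[Z]\|=O(\mu^2).
\end{equation}

\begin{lemma}\label{Lem3}
Assume that $\Delta_g+h_0$ is invertible. Let $\mathcal V$ be either $\{\pm U\}$, or $\{V_A:A\in O(n+1)\}$ for a nondegenerate $V$. Let $z=\sum_i[V_i]_{\mu_i,\xi_i}$ be a sum of one or two terms with $V_i\in\mathcal V$, and let $\mathcal K$ be the span of the functions $[Z]_{\mu_i,\xi_i}$, $Z\in K_{V_i}$. Assume that $\|h-h_0\|_\infty$, the $\mu_i$ and, if there are two terms, the ratios $\mu_i/d_g(\xi_1,\xi_2)$ are small. Then there is a unique small $w\in\mathcal K^\perp$ such that $J_h'(z+w)$ vanishes on $\mathcal K^\perp$. It satisfies $\|w\|\le C\|J_h'(z)\|$ and is a $C^1$ function of the parameters.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem3}]
The derivative $J_h'(z)$ is small, and $J_h''$ is uniformly continuous on bounded sets. By the contraction principle and the implicit function theorem, it suffices to prove that the self-adjoint Fredholm operator induced by $J_h''(z)$ on $\mathcal K^\perp$ is uniformly bounded below.

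If not, there is a sequence of data, along which the small quantities tend to $0$, and there are unit vectors $w\in\mathcal K^\perp$ such that $J_h''(z)w\to0$ on $\mathcal K^\perp$. Since $J_h''(z)\to0$ on $\mathcal K$, we have $J_h''(z)w\to0$. The weak limit of $w$ lies in the kernel of $\Delta_g+h_0$, so it is zero. The weak limit of $w$ rescaled at the $i$-th bubble lies both in the kernel associated with the limit of $V_i$ and in its orthogonal complement, so it is also zero. Hence $\int(1+|z|^{p-1})w^2\to0$. Together with $J_h''(z)(w,w)\to0$, this gives $\|w\|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th6}]
We first treat the case of a maximum. Let $\psi\in C^\infty(M)$ vanish at $\xi_0$ and be positive elsewhere. The eigenvalues of $\Delta_g+h_0+s\psi$ are strictly increasing in $s$, so this operator is invertible for small $s>0$. By a diagonal argument, we may replace $h_0$ by $h_0+s\psi$. We may thus assume that $\Delta_g+h_0$ is invertible and that the maximum at $\xi_0$ is strict.

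Let $\Omega$ be a small closed ball around $\xi_0$, with a smooth orthonormal frame, and let $\mathcal P:=\Omega\times O(n+1)$. For $y=(\xi,A)\in\mathcal P$, set
$$G(y):=\varphi_0(\xi)-\rho(\Weyl_g(\xi),V_A).$$
Then $G\ge0$. Moreover, $G$ vanishes at some point $y_0$, and it vanishes only where $\xi=\xi_0$. For small $t$ and $\mu$, we apply Lemma~\ref{Lem3} with $h=h_0+t$ and $z=[V_A]_{\mu,\xi}$. We set $\mathcal J(t,\mu,y):=J_h(z+w)$.

\smallskip\noindent\emph{Step 1: the reduced problem.}
Let $(Z_j)$ be an orthonormal basis of $K_V$ and $\zeta_j:=[\gamma_AZ_j]_{\mu,\xi}$. By \eqref{Error}, $\|w\|=O(\mu^2)$ and $J_h'(z+w)=\sum_j\lambda_j\langle\zeta_j,\cdot\rangle$ with $\lambda_j=O(\mu^2)$.

Let $D$ be $\mu\partial_\mu$, or $\mu$ times a unit derivative in $\xi$, or a unit derivative in $A$. By \eqref{Decay}, $\|D\zeta_j\|=O(1)$, and $Dz=[Z^D]_{\mu,\xi}+o(1)$ in $H^1$ for some $Z^D\in K_{V_A}$. By nondegeneracy and the Iwasawa decomposition, the $Z^D$ span $K_{V_A}$, uniformly in $A$. Differentiating $\langle\zeta_j,w\rangle=0$, we obtain
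\begin{equation}\label{DJ}
D\mathcal J=J_h'(z+w)Dz-\sum_j\lambda_j\langle D\zeta_j,w\rangle=\sum_j\lambda_j\big(\langle\zeta_j,Dz\rangle+O(\mu^2)\big).
\end{equation}
Consequently, for small $\mu$, the function $z+w$ solves \eqref{Eq} whenever $(\mu,y)$ is a critical point of $\mathcal J(t,\cdot,\cdot)$.

We claim that, uniformly as $\mu\to0$,
\begin{equation}\label{Expansion}
\begin{gathered}
\mathcal J=\frac{E(V)}n+\frac{\mu^2}2\big(t+G(y)\big)+o(\mu^2),\\
\mu\partial_\mu\mathcal J=\mu^2\big(t+G(y)\big)+o(\mu^2),\qquad\partial_t\mathcal J=\frac{\mu^2}2+o(\mu^2).
\end{gathered}
\end{equation}
After rescaling, $\mu$ enters $J_h(z)$ only through $g(\mu x)$, $\mu^2h(\mu x)$ and the cutoff. The cutoff contributes $O(\mu^{n-2})$. The first variation of the energy under a perturbation $k$ of $\delta_0$ is $-\frac12\int T(V_A)\cdot k$. So \eqref{Decay} and \eqref{Lem1Eq1} give the first two expansions with $J_h(z)$ in place of $\mathcal J$, the second by differentiating under the integral sign.

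Next, $\mathcal J=J_h(z)+O(\mu^4)$. For $D=\mu\partial_\mu$, by \eqref{DJ} and \eqref{Error},
$$D\mathcal J=J_h'(z)Dz+J_h''(z)(w,Dz)+o(\|w\|)+O(\mu^4)=D\big(J_h(z)\big)+o(\mu^2).$$
Finally, $\partial_tw\in\mathcal K^\perp$, so that $\partial_t\mathcal J=\frac12\int(z+w)^2$. This proves \eqref{Expansion}.

\smallskip\noindent\emph{Step 2: a critical point.}
We treat $t$ as a Lagrange multiplier. For small $\nu>0$, write $t=a-b$ and $\mu^2=\nu^2(1+a+b)$, and define
$$\Psi_\nu(a,b,y):=2\nu^{-2}\big(\mathcal J(t,\mu,y)-E(V)/n\big)-t.$$
Critical points of $\Psi_\nu$ give solutions. By \eqref{Expansion}, as $\nu\to0$, the functions $\Psi_\nu$ and their derivatives in $a$ and $b$ converge uniformly to those of
$$\Psi_0:=a^2-b^2+(1+a+b)G(y).$$
Fix a small $\beta\in(0,1/4)$ such that $G>\beta$ when $\xi\in\partial\Omega$, and let $\mathcal Q:=[-\beta,\beta]^2\times\mathcal P$. On $\mathcal Q\cap\{\Psi_0\le\beta^2\}$ we have $G\le\beta$. Hence, on this set and for small $\nu$,
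\begin{equation}\label{Faces}
\xi\notin\partial\Omega,\qquad a\,\partial_a\Psi_\nu>0\ \text{ if }|a|=\beta,\qquad b\,\partial_b\Psi_\nu<0\ \text{ if }|b|=\beta.
\end{equation}
Let $\mathfrak c_\nu$ be the infimum of $\max\Psi_\nu$ over the paths in $\mathcal Q$ joining $\{b=-\beta\}$ to $\{b=\beta\}$. Each such path meets $\{b=0\}$, where $\Psi_0\ge0$, while $\Psi_0\le0$ along $(0,b,y_0)$. So $\mathfrak c_\nu\to0$, and \eqref{Faces} holds on the compact set $\mathcal Q\cap\{\Psi_\nu=\mathfrak c_\nu\}$ for small $\nu$.

Suppose that this set contains no critical point. Approximate $-\nabla\Psi_\nu$ by a smooth vector field and cut it off outside a small neighborhood of the set. The resulting flow does not increase $\Psi_\nu$. For some $\eps>0$, its time-one map sends $\mathcal Q\cap\{\Psi_\nu\le\mathfrak c_\nu+\eps\}$ into $\{\Psi_\nu<\mathfrak c_\nu\}$. By \eqref{Faces}, it preserves the sets $\{\xi\in\Omega\}$, $\{|a|\le\beta\}$, $\{b\ge\beta\}$ and $\{b\le-\beta\}$. The image of an almost optimal path thus contains an admissible subpath on which $\Psi_\nu<\mathfrak c_\nu$, which is absurd.

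Hence, for all small $\nu$, there is a critical point with $|t|\le2\beta$ and $G(y)\le\beta$. Letting $\beta\to0$, with $\nu\to0$ fast enough, we get solutions $z+w$ with $t\to0$, $\mu\to0$ and $\xi\to\xi_0$, as required.

In the case of a minimum, we take $s<0$, so that $G\le0$. We then put $t=b-a$ and apply the same argument to $-\Psi_\nu$, which converges to $a^2-b^2+(1+a+b)|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
(i) The condition is sufficient by Theorem~\ref{Th1}. Conversely, assume that $\varphi_0$ and $\nabla\varphi_0$ vanish at $\xi_0$. Cutting off $\varphi_0$ in small balls, we see that $h_0$ is a $C^1$ limit of potentials equal to $c_n\Scal_g$ near $\xi_0$. Theorem~\ref{Th6} with $V=U$ applies to each of them, and a diagonal argument shows that $h_0$ is not $C^1$-stable. This recovers in our setting the existence result of \cite{RV2}.

(ii) We need a nondegenerate sign-changing $V\in\Sigma$. Musso and Wei \cite[Theorem~1.1]{MW} proved that the sign-changing solutions of del Pino, Musso, Pacard and Pistoia \cite{dPMPP}, with sufficiently many peaks, are nondegenerate provided that
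$$q(x):=\sum_{j\ge1}\frac{1-\cos jx}{j^n}\quad\text{satisfies}\quad q''<\frac{n-2}{n-1}\,\frac{(q')^2}q\quad\text{in }(0,\pi).$$
This condition holds for all $n\ge7$. Indeed, $\sum_{j\ge2}j^{2-n}<0.04$, $1-\cos jx\le j^2(1-\cos x)$ and $|\sin jx|\le j\sin x$. Hence $q\le1.04(1-\cos x)$, $q'\ge0.96\sin x$ and
$$q''\le\cos x+0.04<0.7(1+\cos x)\le\frac56\,\frac{(q')^2}q.$$
Other nondegenerate examples are given by Liu and Sun \cite[Theorem~1.2]{LS} for all $n\ge4$, and by Neves and Pistoia \cite{NP} in large odd dimensions.

Since $\Weyl_g\not\equiv0$, Proposition~\ref{Pr2} gives $t_-:=\min_M\rho_V^-<0<t_+:=\max_M\rho^+_V$. Theorem~\ref{Th6} applies to $h_0=c_n\Scal_g+t_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}]
Fix $\xi_1\in M$. By a diagonal argument, we may add a small constant to $h_0$. We thus assume that $\Delta_g+h_0$ is invertible and that $\varphi_0(\xi_1)\ne0$. Let $\sigma$ be the sign of $\varphi_0(\xi_1)$. For small $\mu$, let $\delta:=\mu^{\vartheta_n}$, so that $\delta^{n-2}=\mu^2$, and choose $\xi_2$ at distance $\ell:=\mu/\delta$ from $\xi_1$. Let $x_i$ be normal coordinates at $\xi_i$.

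The unknowns are $(s_1,s_2)$ in a fixed compact subset of $(0,\infty)^2$, and $a_1,a_2\in\R^n$ with $|a_i|\le\Lambda$. We set $\mu_i:=s_i\mu$ and
$$U_i:=[U]_{\mu_i,\xi_i},\qquad z:=U_1+\sigma U_2,\qquad h:=h_0+\delta\sum_{i=1}^2\frac{a_i\cdot x_i}\mu\,\chi\Big(\frac{x_i}\mu\Big).$$
Then $\|h-h_0\|_{C^{0,\vartheta}}\le C\Lambda\mu^{\vartheta_n-\vartheta}\to0$. The constants below are independent of $\Lambda$ once $\mu$ is small enough, depending on $\Lambda$. Let $w$ be given by Lemma~\ref{Lem3}. The space $\mathcal K$ is spanned by $Z_{i,0}:=\mu_i\partial_{\mu_i}U_i$ and $Z_{i,j}:=[\partial_jU]_{\mu_i,\xi_i}$, $1\le j\le n$, and $|Z_{i,j}|\le CU_i$. We estimate $J_h'(z+w)Z$ for $Z=Z_{1,j}$. The case of $\sigma Z_{2,j}$ is symmetric.

Let $\mathcal D:=B_g(\xi_1,c\ell)$, with $c>0$ so small that $U_2\le U_1/2$ in $\mathcal D$. Let $\mathcal N:=f(z)-f(U_1)-\sigma f(U_2)$. Both $|\mathcal N|$ and $|(f'(z)-f'(U_1))Z|$ are bounded by $CU_1^{p-1}U_2$ in $\mathcal D$ and by $CU_2^{p-1}U_1$ outside. Direct integration shows that their $L^{2n/(n+2)}$ norms are $O(\delta^{(n+2)/2})$, and that $\|U_1\|_{L^{2^*}(M\setminus\mathcal D)}=O(\delta^{(n-2)/2})$. With \eqref{Error}, we get
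$$\|w\|+\|J_h''(z)Z\|=O(\delta^{(n+2)/2}).$$
Moreover, $|f(z+w)-f(z)-f'(z)w||Z|$ is bounded by $CU_1^{p-1}w^2$ in $\mathcal D$ and by $C|w|^pU_1$ outside, so its integral is $O(\delta^n)$. Also, $J_h'(U_2)Z=O(\mu^{n-2}\ell^{4-n})=O(\mu^2\delta)$. Since $\delta^{n-1}=\mu^2\delta$, we arrive at
$$J_h'(z+w)Z=J_h'(U_1)Z-\int_M\mathcal NZ+O(\mu^2\delta).$$

In $\mathcal D$, we have $\mathcal N=\sigma f'(U_1)U_2+O(U_1^{p-2}U_2^2+U_2^p)$ and $U_2=U_2(\xi_1)(1+O(|x_1|/\ell))$. Therefore
$$\int_M\mathcal NZ=\sigma U_2(\xi_1)\int_{\mathcal D}f'(U_1)Z\,dx_1+O(\delta^{n-1}).$$
The main term vanishes for $j\ge1$, by oddness. For $j=0$, it equals $\sigma b_n(s_1s_2)^{(n-2)/2}\mu^2+o(\mu^2)$ for some dimensional constant $b_n>0$.

As in \eqref{Expansion}, $J_h'(U_1)Z_{1,0}=\varphi_0(\xi_1)\|U\|_2^2s_1^2\mu^2+o(\mu^2)$. The function $\Delta_gU_1+h_0U_1-f(U_1)$ is even in $x_1$, up to an error $O(|x_1|\mu^{(n-2)/2}(\mu+|x_1|)^{2-n})$. Hence $J_{h_0}'(U_1)Z_{1,j}=O(\mu^3)$ for $j\ge1$. Finally,
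$$\int_M(h-h_0)U_1Z_{1,j}=\mu^2\delta\big(-\gamma(s_1)a_{1,j}+O(1)\big),$$
where $\gamma$ is continuous, and positive because $U$ is radially decreasing.

The equations $J_h'(z+w)Z_{i,j}=0$ therefore take the form
$$|\varphi_0(\xi_1)|\,\|U\|_2^2\,s_i^2-b_n(s_1s_2)^{\frac{n-2}2}=o(1),\qquad\gamma(s_i)a_i=O(1),\qquad i=1,2.$$
The limit of the first two equations has a zero with $s_1=s_2$. It is nondegenerate, because the Jacobian matrix there has eigenvalues proportional to $2$ and $4-n$. Take a small disc around this zero, and then $\Lambda$ large. The Brouwer degree of the system on the product of the disc and $\{|a_1|,|a_2|<\Lambda\}$ is nonzero for small $\mu$. We obtain solutions $z+w$ which are bounded in $H^1(M)$ and blow up as $\mu\to0$.
\end{proof}

\section{Proof of Theorem~\ref{Th3}}\label{Sec5}

We use equivariant minimization, in the spirit of Ding \cite{Di} and Clapp \cite{Cl}. No nondegeneracy is needed here.

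\begin{proof}[Proof of Theorem~\ref{Th3}]
Write $g:=g_\eta$, denote the points of $\Sph^n$ by $(z_1,z_2,x',x_{n+1})$ with $x'\in\R^{n-4}$, and let $d$ be the distance to the two poles $x_{n+1}=\pm1$. The fields $K_1,K_2$ are $g_0$-orthogonal, with lengths $|z_1|,|z_2|$. Hence $g$ is positive definite, $g=g_0+O(d^2)$, and
$$dv_g=(1-\eta^2|z_1|^2|z_2|^2)^{-1/2}dv_{g_0}=(1+O(d^4))\,dv_{g_0}.$$
Let $\mathcal G_k$ be the group generated by the maps $(z_1,z_2)\mapsto(e^{is}z_1,e^{-iks}z_2)$ and by $O(n-4)$ acting on $x'$. Let $H_k\subset H^1(\Sph^n)$ be the space of $\mathcal G_k$-invariant functions which are odd in $z_2$. These symmetries are isometries of both $g$ and $g_0$. For $u\in H_k$, we have $K_1u=kK_2u$. Together with Wirtinger's inequality, this gives
\begin{equation}\label{Twist}
|du|_g^2=|du|^2_{g_0}-2\eta k(K_2u)^2,\qquad\int(K_2u)^2dv_{g_0}\ge\int u^2dv_{g_0}.
\end{equation}
The $\mathcal G_k$-orbit of a point $x$ contains a curve of diameter at least $c\,d(x)$. In particular, $H_k$ embeds compactly into $L^{2^*}_{\rm loc}$ away from the poles \cite{HV2}.

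\smallskip\noindent\emph{Step 1: the Euclidean minimizer.}
Stereographic projection from a pole identifies $H_k$ with the subspace of $D^{1,2}(\R^n)$ having the same symmetries. Let $S_k$ be the infimum of $\|\nabla v\|_2^2/\|v\|_{2^*}^2$ on this subspace. By conformal invariance,
\begin{equation}\label{Sob}
\int\Big(|du|^2_{g_0}+\frac{n(n-2)}4u^2\Big)dv_{g_0}\ge S_k\|u\|^2_{L^{2^*}(g_0)}\qquad\forall u\in H_k.
\end{equation}
Consider $v:=\chi(4k\,\varrho\,e_1)\operatorname{Re}\big(kz_2(z_1/|z_1|)^k\big)$, where $\varrho$ is the distance to the unit circle of the $z_1$-plane and $e_1$ is a unit vector. It satisfies $\|\nabla v\|_2^2\le Ck^{3-n}$ and $\|v\|_{2^*}^{2^*}\ge ck^{1-n}$. Hence $S_k^{n/2}\le C_n'k$.

The infimum $S_k$ is attained. Indeed, Sobolev's inequality on the dyadic annuli $\mathcal A_j$ and Hardy's inequality give $\|v\|_{2^*}^{2^*}\le C\|\nabla v\|_2^2\sup_j\|v\|^{2^*-2}_{L^{2^*}(\mathcal A_j)}$. By local compactness, a suitably dilated minimizing sequence has a nonzero weak limit, and the Brezis--Lieb lemma shows that this limit is a minimizer. By symmetric criticality, it is a multiple of an element of $\Sigma$.

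\smallskip\noindent\emph{Step 2: a penalized problem.}
From now on $k$ is fixed, constants may depend on $k$, and norms refer to $g$. Let $a_k:=\frac{n(n-2)}4+\eta k$. For $\Lambda>0$, define
$$Q(u):=\int\big(|du|_g^2+a_ku^2\big)dv_g,\qquad\sigma_\Lambda:=\inf\big\{Q(u)+\Lambda\|u\|_2^4:\ u\in H_k,\ \|u\|_{2^*}=1\big\}.$$
Let $u_\mu\in H_k$ correspond to the minimizer of Step~1, normalized in $L^{2^*}(\R^n)$ and concentrated at scale $\mu$. Then $\|u_\mu\|_2^2$ is of order $\mu^2$. By \eqref{Decay} and \eqref{Twist}, we have $\|u_\mu\|_{2^*}=1+O(\mu^4)$ and $Q(u_\mu)\le S_k-\eta k\|u_\mu\|_2^2+O(\mu^4)$. Therefore
$$\sigma_\Lambda<S_k\qquad\forall\Lambda>0.$$
On the other hand, cutting off near the poles and using local compactness and \eqref{Sob}, we see that
\begin{equation}\label{Null}
v_j\rightharpoonup0\text{ in }H_k\quad\Longrightarrow\quad Q(v_j)\ge S_k\|v_j\|_{2^*}^2+o(1).
\end{equation}

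Let $(u_j)$ be a minimizing sequence for $\sigma_\Lambda$, with weak limit $u$, and set $m:=\|u\|_2^2$ and $\theta:=\|u\|_{2^*}\le1$. We have $\Lambda m^2\le S_k$, so $m\to0$ as $\Lambda\to\infty$. Then \eqref{Null} shows that $\lim_jQ(u_j)\ge S_k-\eps_\Lambda$, where $\eps_\Lambda\to0$ as $\Lambda\to\infty$. Thus $\Lambda m^2\le\eps_\Lambda$ and $\sigma_\Lambda\to S_k$. Applying \eqref{Null} to $u_j-u$, and using the Brezis--Lieb lemma, we get
\begin{equation}\label{Split}
S_k>\sigma_\Lambda\ge Q(u)+\Lambda m^2+S_k(1-\theta^{2^*}).
\end{equation}
Since $Q(u)\ge c\theta^2$, this forces $\theta\ge\theta_0$ for some $\theta_0>0$ independent of $\Lambda$. Using $u/\theta$ as a competitor gives $Q(u)\ge\theta^2\sigma_\Lambda-\Lambda m^2\theta^{-2}$. So \eqref{Split} yields
$$S_k(1-\theta^{2^*})\le(1-\theta^2)\big(S_k+\eps_\Lambda\theta_0^{-2}\big).$$
The infimum of $(1-\theta^{2^*})/(1-\theta^2)$ on $[\theta_0,1)$ is larger than $1$. Hence $\theta=1$ for large $\Lambda$, and $u$ is a minimizer. By symmetric criticality,
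\begin{equation}\label{EL}
\Delta_gu+(a_k+2\Lambda m)u=\lambda f(u),\qquad\lambda=\sigma_\Lambda+\Lambda m^2\to S_k\ \text{ as }\Lambda\to\infty.
\end{equation}

\smallskip\noindent\emph{Step 3: the potential stays bounded.}
We argue as in the proof of the sharp Sobolev inequality by Hebey and Vaugon \cite{HV1}. By \eqref{EL}, $\Delta_g|u|\le\lambda|u|^p$ weakly. For small $\tau>0$, each ball $B(x,\tau d(x))$ has at least $c/\tau$ disjoint images under $\mathcal G_k$, so it carries at most $C\tau$ of the integral of $|u|^{2^*}$. By \eqref{EpsReg}, $d^2|u|^{p-1}\le C$, with $C$ independent of $\Lambda$. Testing \eqref{EL} with $d^2u$, and using that the potential is positive, we obtain
$$\int d^2\big(|du|_g^2+|u|^{2^*}\big)dv_g\le Cm.$$
Since $g=g_0+O(d^2)$, it now follows from \eqref{Sob} that $Q(u)\ge S_k-Cm$. As $Q(u)+\Lambda m^2<S_k$, we conclude that $\Lambda m\le C$.

Along a sequence $\Lambda\to\infty$, the constants $a_k+2\Lambda m$ therefore converge to some $t_k\ge a_k\ge\eta k$. The functions $\lambda^{(n-2)/4}u$ solve \eqref{Eq} with these constant potentials. They tend to $0$ in $L^2$, while their squared $H^1$ norms tend to $S_k^{n/2}\in(0,C_n'k]$. So no subsequence converges in $C^2$, which ends the proof.
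\end{proof}

\end{document}
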